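\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\hcal}{\mathcal H}
\newcommand{\tcal}{\mathcal T}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Cov}{\operatorname{Cov}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{nota}[theorem]{Notation}
\numberwithin{equation}{section}

\title[Almost balanced pairs and second differences]{Almost balanced embeddings of pairs via a second difference identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be an ample line bundle over an $n$-dimensional manifold $D$ with a negative CSCK metric in $c_1(L)$, and let $\hat L$ be its projective completion. J.~Sun showed that the $L^2$ embeddings of $(\hat L,D)$ defined by the Hwang--Singer metric are almost balanced. We give a short proof, based on an exact formula expressing the center of mass of a rational curve through a second difference. No separate analysis of a neck region is needed. The proof also gives the exact order $k^{n-3/2}$ of the squared norm of the center of mass.
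\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to give a simple proof of a theorem of J.~Sun \cite{JSun} on the quantization of complete constant scalar curvature K\"ahler (CSCK) metrics. That theorem is a higher dimensional version of the work of J.~Sun and S.~Sun \cite{SunSun} on Riemann surfaces with cusps, where the background of the problem can be found.

Let $D$ be a projective manifold of dimension $n$, and let $L\to D$ be a Hermitian line bundle whose curvature $\omega_D$ is a K\"ahler form of constant scalar curvature $S_D<0$. We view $D$ as the zero section of the completion $\hat L=L\cup M$, where $M$ is the divisor at infinity. Hwang and Singer \cite{HwangS} found a complete circle invariant K\"ahler metric $\omega$ on $\hat L\setminus D$ of constant scalar curvature $c_0<0$, whose fibres have finite area $\tau_0$. As in \cite{JSun}, we assume that $\tau_0$ is rational. Then $\omega$ is the curvature of a singular metric $h$ on the ample $\mathbb Q$-line bundle $A=(1+\tau_0)[D]-[M]$. Throughout, $k$ is a large integer with $k\tau_0\in\Z$. The sections of $kA$ which are square integrable for $h^k$ and $\omega^{n+1}/(n+1)!$ form the Bergman space $\hcal_k$, and an orthonormal basis of $\hcal_k$ gives a projective embedding $\Phi_k$ of $\hat L$.

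To state the result we need some terminology from \cite{SunSun}. For a $d$-dimensional subvariety $V$ of a projective space, put
$$\mu_V=\int_V\frac{ZZ^*}{|Z|^2}\,d\mu_{FS},\qquad d\mu_{FS}=\frac{\omega_{FS}^d}{d!},\qquad \omega_{FS}\in c_1(\mathcal O(1)).$$
The \emph{$\lambda$-center of mass} $\mu(V,W,\lambda)$ of a pair $W\subset V$ is the trace-free part of $\lambda\mu_V+(1-\lambda)\mu_W$. We write $\|\cdot\|_2$ for the Hilbert--Schmidt norm, and $E(V,W,\lambda)$ for the infimum of $\|\mu\|_2$ over all projective transforms of the pair. A polarized pair of dimension $d$ is \emph{$\lambda$-almost asymptotically Chow stable} if $E=o(k^{-1+d/2})$ for the embeddings by the complete linear systems of the $k$-th powers of the polarization.\footnote{This is the definition of \cite{SunSun}. In \cite{JSun} it is printed without the term $d/2$, but the rate above is the one obtained and used there.}

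\begin{theorem}\label{main}
There is a constant $C$ such that for all large $k$
$$C^{-1}k^{n-3/2}\leq\big\|\mu\big(\Phi_k(\hat L),\Phi_k(D),\tfrac23\big)\big\|_2^2\leq Ck^{n-3/2}.$$
Moreover, the triple $(\hat L,D,A)$ is $\frac23$-almost asymptotically Chow stable.
\end{theorem}

The main theorem of \cite{JSun} has the upper bound $O(k^{n-3/2}(\log k)^{121})$. Thus the logarithm can be dropped, and the power of $k$ is optimal.

By S.~Sun \cite{SSun}, in the form recalled in \cite[Section 1]{SunSun}, $\lambda$-almost asymptotic Chow stability implies log K-semistability with angle parameter $(3\lambda-2)/\lambda$. So we also recover the corollary drawn in \cite{JSun}.

\begin{cor}
If $\ell>0$ and $\ell\tau_0$ are integers, then $(\hat L,D,\ell A,0)$ is K-semistable.
\end{cor}

Let us compare the proofs. The matrix $\mu_{\hat L}$ splits into blocks $\mu_a$, indexed by the vanishing order $a$ along $D$. In \cite{JSun}, following \cite{SunSun}, three ranges of $a$ are treated by three methods. Below $\sqrt k/\log k$ the Bergman kernel is replaced by three of its terms. In the ``neck'' $a\approx\sqrt k$ the norms of the sections are expanded to fourth order, and the problem is reduced to an identity for a theta function. Above $\sqrt k\log k$ the Bergman kernel expansion is used at points whose injectivity radius tends to zero.

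We replace these steps by one identity, Lemma \ref{identity}. It writes $\mu_a$, up to normalization, as an explicit term plus a second difference $T_{a+1}-2T_a+T_{a-1}$. Since $T_a$ varies on the scale $a$, the second difference gains a factor $a^{-2}$, and rough information about $T_a$ is enough. A tail bound and a leading order Gaussian approximation then cover all $a$ up to a fixed multiple of $k$. Apart from the construction of the metric and elementary analysis, the proof of Theorem \ref{main} quotes only the standard Bergman kernel expansion on a \emph{fixed compact set}.

Several ingredients are borrowed. The block decomposition, the use of the Bergman kernels of $D$, and the concentration of mass come from \cite{JSun,SunSun}. The passage to the complete linear system is the deformation to the normal cone indicated in \cite{SunSun}. Reading the terms of a Bergman kernel as probabilities is the point of view of Zelditch \cite{Zelditch} on Bernstein polynomials, and for smooth toric metrics their Gaussian limit is in \cite{ZZ}. Lemma \ref{identity} is a form of the classical Peano kernel formula for an operator that reproduces affine functions. It is a discrete relative of the double integration by parts of Donaldson \cite{Donaldson}, which is also used in \cite{Zelditch}. For pointwise estimates of Bergman kernels near cusps, which we do not need, see \cite{AMM,JSun2}. Aoi \cite{Aoi} deduces log K-semistability from a CSCK metric of Poincar\'e type by conical approximation, under a triviality assumption on automorphisms that fails for $(\hat L,D)$.

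The article is organized as follows. Section \ref{sec-metric} recalls the metric and Section \ref{sec-alg} proves the identity. Section \ref{sec-local} gives rough estimates for the norms of sections. In Section \ref{sec-mu} we compute the blocks $\mu_a$ and prove Theorem \ref{main}.

\section{The Circle Invariant CSCK Metric}\label{sec-metric}

\begin{nota}
We put $dd^c=\frac{i}{2\pi}\partial\bar\partial$. Curvature forms and Ricci forms represent first Chern classes, and the scalar curvature is the trace of the Ricci form. The letters $C,c$, and the constants implicit in $O$ and $\asymp$, are positive and depend only on the geometric data. We write $\epsilon(k)$ for $O(e^{-ck})$, and we set
$$r=1+\tau_0,\qquad N=kr,\qquad K=k\tau_0,\qquad Q(x)=(r-x)^n.$$
\end{nota}

Let $z$ be the tautological section of $\pi^*L$, where $\pi:L\to D$ is the projection. Put $u=\log|z|^2$ and $\Theta=\frac{i}{2\pi}\partial u\wedge\bar\partial u$, so that $dd^cu=-\omega_D$ on $L\setminus D$. Over $L$ we have $A=r\pi^*L$, and $h$ is $e^{-F(u)}$ times the pulled back metric, with $F$ convex. Thus
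$$\omega=(r-x)\omega_D+\varphi(x)\Theta,\qquad x=F'(u),\quad \varphi(x)=F''(u).$$
The moment map $x$ runs from $0$ on $D$ to $\tau_0$ on $M$. (In \cite{JSun} the moment map is $\tau=\tau_0-x$ and the profile is $2\varphi$.) After integration over the circles, the volume form is $Q(x)\,dx\,\omega_D^n/n!$.

By the construction in \cite{HwangS}, $Q\varphi$ is a polynomial which is positive on $(0,\tau_0)$, with a simple zero at $\tau_0$ and a multiple zero at $0$. Writing $\psi=(Q\varphi)'/Q$, we have
$$\Ric(\omega)=\Ric(\omega_D)-dd^c\log(Q\varphi)=\Ric(\omega_D)+\psi\,\omega_D-\psi'\varphi\,\Theta.$$
So the Ricci curvature is bounded, and its trace is
\begin{equation}\label{ode}
c_0=\frac{S_D}{r-x}-\frac{(Q\varphi)''}{Q}.
\end{equation}
The zero at $0$ is exactly double. Otherwise \eqref{ode} would give $S_D=c_0r$ and $(Q\varphi)''=c_0x(r-x)^{n-1}<0$, making $Q\varphi$ negative. Hence
\begin{equation}\label{profile}
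\frac{\varphi(x)}{x^2(\tau_0-x)}\quad\text{is smooth and positive on }[0,\tau_0].
\end{equation}

We will apply the Tian--Catlin--Zelditch--Lu expansion to $D$ and to $\hat L\setminus D$, in the following form.

\begin{theorem}[{\cite[Theorems 4.1.1, 4.1.2 and 6.1.1]{MM}}]\label{tyz}
Suppose that the curvature of a Hermitian line bundle on a $d$-dimensional complex manifold is a complete K\"ahler metric, with Ricci curvature bounded below and scalar curvature $S$. Let $\{\sigma_i\}$ be an orthonormal basis of the $L^2$ holomorphic sections of the $m$-th power. Then
$$\sum_i|\sigma_i|^2=m^d\Big(1+\frac{S}{2m}+O(m^{-2})\Big)$$
in $C^2$ on each compact subset.
\end{theorem}

\section{An Algebraic Calculation}\label{sec-alg}

In this section $w_1,\dots,w_K$ are arbitrary positive numbers. For $u\in\R$, let $X$ be the random variable which takes the value $a\in\{1,\dots,K\}$ with probability
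$$P_a(u)=\frac{w_ae^{au}}{\sum_bw_be^{bu}}.$$
Put $\xi=\EE X$ and $\xi_a=\EE\max(X,a)$. For any function $\chi$ we have $\frac{d}{du}\EE\chi(X)=\Cov(\chi(X),X)$, which is nonnegative if $\chi$ is nondecreasing. As $u$ runs through $\R$, $\xi$ increases from $1$ to $K$, and $\xi_a$ from $a$ to $K$. With $q(t)=(N-t)^n$, define
$$m_a=\int_{u\in\R}P_a\,q(\xi)\,d\xi,\qquad T_a=\int_{u\in\R}\Big(\int_\xi^{\xi_a}q(t)\,dt\Big)\,d\xi_a.$$

\begin{lem}\label{identity}
We have $m_1=\int_0^1(1-t)q(1+t)\,dt+T_2$, and for $1<a<K$
$$m_a=\int_{-1}^1(1-|t|)\,q(a+t)\,dt+T_{a+1}-2T_a+T_{a-1}.$$
\end{lem}

\begin{proof}
Choose $R$ with $R''=q$. Then
$$T_a=R(K)-R(a)-\int R'(\xi)\,d\xi_a.$$
Now $\xi_{a+1}-2\xi_a+\xi_{a-1}=P_a$, and $P_a$ vanishes at $u=\pm\infty$. An integration by parts gives
$$T_{a+1}-2T_a+T_{a-1}=m_a-\big(R(a+1)-2R(a)+R(a-1)\big).$$
Likewise $T_1=0$, $\xi_2-\xi_1=P_1$ and $P_1(-\infty)=1$, so $T_2=m_1-(R(2)-R(1)-R'(1))$. Taylor's formula for $R$ finishes the proof.
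\end{proof}

The explicit terms are close to $\frac12q(1)$ and $q(a)$. The half missing at $a=1$ will be supplied by the divisor, and this accounts for the value $\lambda=\frac23$.

\section{Local Data}\label{sec-local}

\subsection{The Bergman space}
Expanding along the fibres, we write a holomorphic section of $kA$ over $\hat L\setminus D$ as $\sum_{a\leq K}z^a\sigma_a$, with $\sigma_a\in H^0(D,(N-a)L)$. Its squared norm is $\sum I_a\|\sigma_a\|^2$, where
$$I_a=\int_0^{\tau_0}e^{au-kF}Q(x)\,dx.$$
Since $dF/dx=x/\varphi\asymp1/x$ near $0$, we have $I_a=\infty$ for $a\leq0$ and $k$ large. For $1\leq a\leq K$ the integrand is bounded, by \eqref{H} below. So the $L^2$ holomorphic sections on $\hat L\setminus D$ are exactly the elements of the orthogonal sum
\begin{equation}\label{decomp}
\hcal_k=\bigoplus_{a=1}^Kz^aH^0(D,(N-a)L).
\end{equation}
Let $\rho_a$ be the Bergman kernel function of $(N-a)L$ on $D$. As $N-a\geq k$, Theorem \ref{tyz} gives, in $C^2(D)$ and uniformly in $a$,
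\begin{equation}\label{base}
\rho_a=\beta(a)\big(1+O(k^{-2})\big),\qquad \beta(a):=(N-a)^n\Big(1+\frac{S_D}{2(N-a)}\Big).
\end{equation}
In particular each summand of \eqref{decomp} has dimension $\asymp k^n$. The Bergman kernel function of $\hcal_k$ is $\rho=e^{-kF}\sum_ae^{au}\rho_a/I_a$.

\subsection{Estimates for $I_a$}
For $0<s\leq\tau_0$, the $x$-derivative of $su-F$ is $(s-x)/\varphi(x)$. So there is a number $G(s)$ such that
\begin{equation}\label{H}
su-F=G(s)-H(s,x),\qquad H(s,x)=\int_x^s\frac{s-t}{\varphi(t)}\,dt\geq0.
\end{equation}
As a function of $s$, $H$ has its minimum $0$ at $s=x$, and its second derivative is $1/\varphi(s)\geq cs^{-2}$. Therefore
\begin{equation}\label{convex}
H(s,x)-H(s',x)\geq c\,\frac{(s-s')^2}{\max(s,s')^2}\qquad\text{if $s'$ lies between $x$ and $s$.}
\end{equation}
For $1/k\leq s\leq\tau_0$ put
$$J(s)=\int_{s/2}^{\min(2s,\tau_0)}e^{-kH(s,x)}Q(x)\,dx.$$
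By \eqref{profile}, $(s-t)/\varphi(t)\leq Ck^2$ for $s/2\leq t<s$. Hence $kH\leq C$ for $s-k^{-3}\leq x\leq s$, and so $ck^{-3}\leq J\leq C$. Outside the range of integration we have $H\geq c$, by \eqref{convex} with $s'=x$. Thus
\begin{equation}\label{Ia}
I_a=(1+\epsilon(k))\,e^{kG(a/k)}J(a/k).
\end{equation}

From now on the weights in Section \ref{sec-alg} are $w_a=\beta(a)e^{-kG(a/k)}/J(a/k)$. For fixed $u$, then,
\begin{equation}\label{Pb}
P_b\quad\text{is proportional to}\quad\frac{\beta(b)}{J(b/k)}\,e^{-kH(b/k,x)}.
\end{equation}

\begin{lem}\label{conc}
If $|b-kx|\geq1$ and $|b-kx|\geq\frac1{16}\min(b,kx)$, then $P_b=\epsilon(k)$.
\end{lem}

\begin{proof}
Let $b'$ be the integer between $kx$ and $b$ which is nearest to $kx$. Then $|b-b'|\geq\frac12|b-kx|\geq c\max(b,b')$. By \eqref{convex} and \eqref{Pb}, $P_b\leq Ck^3e^{-ck}P_{b'}$.
\end{proof}

No asymptotic expansion of $J$ will be needed. It is enough to know that $J$ varies slowly.

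\begin{lem}\label{slow}
Let $8\leq a\leq K/8$ and $s=a/k$, and set
$$\kappa(\theta)=\frac{s^2}{\varphi(s\theta)},\qquad B(\theta)=\frac{s\,\beta(a\theta)}{k^{n+1/2}J(s\theta)}.$$
Then $\log\kappa$ and $\log B$ are bounded in $C^8[\frac14,2]$, uniformly in $a$ and $k$.
\end{lem}

\begin{proof}
For $\kappa$ this follows from \eqref{profile}, even on $[\frac18,4]$. For the factor $k^{-n}\beta(a\theta)$ of $B$ it is clear. The substitution $x=s\theta\zeta$ gives
$$\frac{\sqrt k\,J(s\theta)}{s}=\theta\sqrt k\int_{1/2}^2\exp\Big(-k\theta^2\int_\zeta^1(1-t)\kappa(\theta t)\,dt\Big)Q(s\theta\zeta)\,d\zeta.$$
The inner integral is $\asymp(1-\zeta)^2$, and its $\theta$-derivatives are $O((1-\zeta)^2)$. So the right side is $\asymp1$, and its $\theta$-derivatives are bounded by $C\sqrt k\int e^{-ck(1-\zeta)^2}d\zeta\leq C$.
\end{proof}

\section{Calculation of $\mu_a$}\label{sec-mu}

We regard $\mu_{\hat L}$ and $\mu_D$ as the Hermitian forms $f\mapsto\int|f|^2\rho^{-1}d\mu_{FS}$ on $\hcal_k$, the integrals being over $\hat L$ and $D$ respectively. (The quotient $|f|^2/\rho$ extends across $D$.) By circle invariance, both are block diagonal for \eqref{decomp}. Let $\mu_a$ be the $a$-th block of $\mu_{\hat L}$. An estimate comparing a block with a number is meant to hold for every eigenvalue of the block, so it also controls the off-diagonal entries.

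\begin{prop}\label{reduce}
We have $\mu_a=(1+O(k^{-2}))\,m_a/\beta(a)$. The first block of $\mu_D$ is $1+O(k^{-1})$, and its other blocks vanish.
\end{prop}

\begin{proof}
By \eqref{base} and \eqref{Ia}, $\rho_a/I_a=w_ae^{\gamma_a}$ with $\|\gamma_a\|_{C^2(D)}=O(k^{-2})$. Put $u_a=au+\gamma_a$ and
$$p_a=\frac{w_ae^{u_a}}{\sum_bw_be^{u_b}}=(1+O(k^{-2}))P_a.$$
The form $\Phi_k^*\omega_{FS}=N\omega_D+dd^c\log\sum w_ae^{u_a}$ equals
$$\sum_ap_a\big((N-a)\omega_D+dd^c\gamma_a\big)+\sum_{a<b}p_ap_b\,\frac{i}{2\pi}\partial(u_a-u_b)\wedge\bar\partial(u_a-u_b).$$
By the Cauchy--Schwarz inequality, the form multiplying $p_ap_b$ differs from $(a-b)^2\Theta$ by at most $Ck^{-2}((a-b)^2\Theta+\omega_D)$. Also $\sum_{a<b}(a-b)^2P_aP_b=d\xi/du$. Hence $\Phi_k^*\omega_{FS}$ lies between the two forms
$$(1\pm Ck^{-2})\Big((N-\xi)\omega_D+\frac{d\xi}{du}\Theta\Big).$$
So after integration over the circles, $d\mu_{FS}=(1+O(k^{-2}))\,q(\xi)\,d\xi\,\omega_D^n/n!$. A unit vector in the $a$-th block is $f=z^a\sigma/\sqrt{I_a}$ with $\|\sigma\|=1$, and
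\begin{equation}\label{quot}
\frac{|f|^2}{\rho}=p_a\frac{|\sigma|^2}{\rho_a}=(1+O(k^{-2}))\,P_a\frac{|\sigma|^2}{\beta(a)}.
\end{equation}
Integrating gives the first claim. Along $D$ we have $p_1=1$ and $p_a=0$ for $a>1$, while $\omega_{FS}$ restricts to $(N-1)\omega_D+dd^c\gamma_1$. This gives the second claim.
\end{proof}

\subsection{Inside}
For us the inside is the whole range $a\leq K/8$. The next proposition contains all that we need to know about $T_a$.

\begin{prop}\label{key}
Let $8\leq a\leq K/8$, $s=a/k$ and $\delta=\sqrt k/a$. There is a smooth function $\tcal$ on $[\frac12,\frac32]$, depending on $a$ and $k$, such that
\begin{enumerate}
\item[(i)] $T_\alpha=k^{n-1}a^2\,\tcal(\alpha/a)+\epsilon(k)$ for $\alpha=a-1,a,a+1$;
\item[(ii)] $\|\tcal\|_{C^8}\leq Ce^{-c\delta^2}$;
\item[(iii)] if $\delta\leq1$, then $\tcal(\theta)=\dfrac{Q(s\theta)}{2\kappa(\theta)}+O(\delta^{4/5})$.
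\end{enumerate}
\end{prop}

\begin{proof}
Let $\theta\in[\frac12,\frac32]$ and $|v|\leq\sqrt k/8$. Write $\theta_t=\theta+t/\sqrt k$ and $y_\pm=\max(\pm y,0)$. Put
$$g(y)=B(\theta_y)\exp\Big(-\int_v^y(y-t)\kappa(\theta_t)\,dt\Big)\qquad\text{for }|y|\leq\sqrt k/4,$$
and $g(y)=0$ otherwise. Let $Y$ be the random variable on the lattice $\delta\Z$ with probabilities proportional to $g$. Note that the lattice does not depend on $\theta$. Define
$$\Psi(\theta,v)=\kappa(\theta_v)\Cov(Y_+,Y)\int_{\EE Y}^{\EE Y_+}Q(s\theta_t)\,dt,\qquad \tcal(\theta)=\int_{|v|\leq\sqrt k/8}\Psi(\theta,v)\,dv.$$

\smallskip
(i) Consider the integral defining $T_\alpha$. We apply Lemma \ref{conc} three times. Where $kx\leq\alpha-a/8$ we have $\xi_\alpha=\alpha+\epsilon(k)$, so this region has mass $\epsilon(k)$ for the positive measure $d\xi_\alpha$. Where $kx\geq\alpha+a/8$ we have $\xi_\alpha-\xi=\epsilon(k)$. In between, the values of $X$ with $|X-\alpha|>a/4$ have probability $\epsilon(k)$. Since all other factors are bounded by powers of $k$, we may discard these two regions and these values.

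In what is left, put $\theta=\alpha/a$ and substitute
$$X=\alpha+Y/\delta,\qquad kx=\alpha+v/\delta.$$
Then \eqref{Pb} becomes a multiple of $g$. Moreover $q(\alpha+t/\delta)=k^nQ(s\theta_t)$ and $du=dx/\varphi=\delta\kappa(\theta_v)\,dv$, so $d\xi_\alpha=\delta^{-1}\kappa(\theta_v)\Cov(Y_+,Y)\,dv$. The integral becomes $k^n\delta^{-2}\tcal(\theta)$, as claimed.

\smallskip
(ii) We first prove the tail bound
\begin{equation}\label{tail}
\Pr(|Y-v|\geq t)\leq Ce^{-ct^2}\qquad\text{for }t\geq\delta.
\end{equation}
Given a lattice point $y$ with $|y-v|\geq\delta$, let $y'$ be the lattice point between $v$ and $y$ nearest to $v$. Then $|y-y'|\geq\frac12|y-v|$. The integral in the definition of $g$ is minimal at $y=v$ and has second derivative $\asymp1$, so $g(y)\leq Ce^{-c(y-v)^2}g(y')$. Also $\Pr(Y=y')\leq C\delta$. This is trivial if $\delta\geq1$, and if $\delta\leq1$ it holds because $g\leq C$ and $\delta\sum g\geq c$. Thus $\Pr(Y=y)\leq C\delta e^{-c(y-v)^2}$, and summing gives \eqref{tail}.

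Let $\chi$ be one of $y_-$, $y_+$, $y_+^2$, and let $0\leq j\leq8$. By Lemma \ref{slow}, $|\partial_\theta^jg|\leq C(1+|y-v|)^{2j}g$. Differentiating $\EE\chi(Y)=\sum\chi g/\sum g$, and using the Cauchy--Schwarz inequality and \eqref{tail}, we get
$$|\partial_\theta^j\,\EE\chi(Y)|\leq C(1+\delta)^{2j}\big(\EE\chi(Y)^2\big)^{1/2}.$$
The right side is at most a polynomial in $\delta+|v|$. If $v\geq0$, then $Y<0$ forces $|Y-v|\geq|v|+\delta$. So by \eqref{tail}, for $\chi=y_-$ the right side is at most $Ce^{-c(v^2+\delta^2)}$. If $v\leq0$, the same holds for $\chi=y_+$ and $\chi=y_+^2$.

Now $\EE Y=\EE Y_+-\EE Y_-$ and $\Cov(Y_+,Y)=\EE Y_+^2-\EE Y_+\EE Y$. So $\Psi$ is a polynomial in $\EE Y_-$, $\EE Y_+$ and $\EE Y_+^2$, with coefficients bounded in $C^8$ as functions of $\theta$. Each of its monomials contains $\EE Y_-$ and at least one of the other two. Hence
\begin{equation}\label{Psi}
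|\partial_\theta^j\Psi|\leq Ce^{-c(v^2+\delta^2)},
\end{equation}
and (ii) follows by integration.

\smallskip
(iii) Let $g_0(y)=B(\theta)e^{-\kappa(\theta)(y-v)^2/2}$. Since $k^{-1/2}=s\delta\leq C\delta$, Lemma \ref{slow} gives
$$|g(y)-g_0(y)|\leq C\delta(1+|v|+|y|)^3e^{-c(y-v)^2}.$$
This holds also where $g=0$, because there $\delta|y|\geq c$. A Riemann sum of mesh $\delta$ differs from the integral by at most $\delta$ times the total variation of the integrand. Therefore
$$\delta\sum\chi g=\int_\R\chi g_0\,dy+O\big(\delta(1+|v|)^5\big)\qquad\text{for }\chi=1,\ y_-,\ y_+,\ y_+^2.$$
Recall that $\delta\sum g\geq c$. So, with an error $O(\delta(1+|v|)^C)$ in $\Psi$, we may replace $\theta_v$ and $\theta_t$ by $\theta$, and $Y$ by $v+U$, where $U$ is a centered normal variable of variance $1/\kappa(\theta)$. As $\kappa(\theta)\Cov((v+U)_+,U)=\Pr(v+U>0)$, the result is
$$\Psi_0=Q(s\theta)\Pr(v+U>0)\,\EE(v+U)_-.$$
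Both $\Psi_0$ and, by \eqref{Psi}, $\Psi$ are $O(e^{-cv^2})$. A weighted geometric mean of the two bounds for $\Psi-\Psi_0$ gives $|\Psi-\Psi_0|\leq C\delta^{4/5}e^{-cv^2}$. Hence $\tcal=\int_\R\Psi_0\,dv+O(\delta^{4/5})$. Finally, if $U'$ is an independent copy of $U$, Fubini's theorem gives
\[\int_\R\Pr(v+U'>0)\,\EE(v+U)_-\,dv=\frac12\,\EE(U'-U)_+^2=\frac1{2\kappa(\theta)}.\qedhere\]
\end{proof}

\begin{theorem}\label{inside}
We have $\mu_1=\frac12+O(k^{-1})$, and for $2\leq a\leq K/8$
$$\mu_a=1-\frac{c_0}{2k}+O\Big(\frac1k\min\big(1,\sqrt k/a\big)^{3/5}\Big).$$
\end{theorem}

\begin{proof}
If $\alpha\leq8$, Lemma \ref{conc} gives $\xi_\alpha=\alpha+\epsilon(k)$ for $kx\leq\alpha$, and $\xi_\alpha-\xi=\epsilon(k)$ for $kx\geq\alpha$. So $T_\alpha=\epsilon(k)$, and the cases $a<8$ follow from Lemma \ref{identity} and Proposition \ref{reduce}.

Let $a\geq8$. By Lemma \ref{identity} and Proposition \ref{key}(i),
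$$m_a=k^nQ(s)+k^{n-1}\tcal''(\theta^*)+O(k^{n-2})$$
for some $\theta^*$ with $|\theta^*-1|\leq1/a$. Since $\tcal''$ is bounded by (ii), Proposition \ref{reduce} gives
\begin{equation}\label{mua}
\mu_a=1+\frac1k\Big(\frac{\tcal''(\theta^*)}{Q(s)}-\frac{S_D}{2(r-s)}\Big)+O(k^{-2}).
\end{equation}
This proves the theorem when $\delta\geq1$. When $\delta\leq1$, we apply the Landau--Kolmogorov inequality $\|f''\|_{C^0}\leq C\|f\|_{C^0}^{3/4}\|f\|_{C^8}^{1/4}$ on $[\frac12,\frac32]$ to
$$f(\theta)=\tcal(\theta)-\frac{Q(s\theta)}{2\kappa(\theta)}=\tcal(\theta)-\frac{(Q\varphi)(s\theta)}{2s^2}.$$
By (ii), (iii) and Lemma \ref{slow}, $f''=O(\delta^{3/5})$. Since $s\theta^*=s+O(1/k)$, we obtain
$$\tcal''(\theta^*)=\tfrac12(Q\varphi)''(s)+O(\delta^{3/5}).$$
By \eqref{ode}, the bracket in \eqref{mua} is then $-c_0/2+O(\delta^{3/5})$.
\end{proof}

\subsection{Outside}
The remaining sections are concentrated on a fixed compact set.

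\begin{prop}\label{outside}
For $a>K/8$ we have $\mu_a=1-\frac{c_0}{2k}+O(k^{-2})$.
\end{prop}

\begin{proof}
The set $\Omega=\{x\geq\tau_0/16\}$ is compact in $\hat L\setminus D$. On it, Theorem \ref{tyz} gives $\rho=k^{n+1}(1+\frac{c_0}{2k}+O(k^{-2}))$ in $C^2$. Since $\Phi_k^*\omega_{FS}=k\omega+dd^c\log\rho$, we have
$$\rho^{-1}d\mu_{FS}=\Big(1-\frac{c_0}{2k}+O(k^{-2})\Big)\frac{\omega^{n+1}}{(n+1)!}\qquad\text{on }\Omega.$$
Let $f$ be a unit vector in the $a$-th block. Off $\Omega$ we have $kx<a/2$. This region contributes $\epsilon(k)$ to $\|f\|^2$ by \eqref{Ia}. It also contributes $\epsilon(k)$ to $\int|f|^2\rho^{-1}d\mu_{FS}$, by \eqref{quot} and Lemma \ref{conc}, because the total Fubini--Study volume is $O(k^{n+1})$. The claim follows.
\end{proof}

\subsection{Balancing Energy}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\nu=\mu_{\hat L}+\frac12\mu_D$. The $\frac23$-center of mass is the trace-free part of $\frac23\nu$, so its norm is $\frac23$ times the distance from $\nu$ to the scalar matrices. The first block of $\nu$ is $\frac12+\frac12+O(k^{-1})$, and the others are the $\mu_a$. Each block has size $\asymp k^n$. By Theorem \ref{inside} and Proposition \ref{outside},
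\begin{equation}\label{sum}
\Big\|\nu-\Big(1-\frac{c_0}{2k}\Big)\mathrm{Id}\Big\|_2^2\leq Ck^{n-2}\sum_{a\geq1}\min\big(1,\sqrt k/a\big)^{6/5}\leq Ck^{n-3/2}.
\end{equation}
This is the upper bound.

For the lower bound, let $8\leq a\leq\eta\sqrt k$. By \eqref{mua} and Proposition \ref{key}(ii),
$$k(\mu_a-1)=-\frac{S_D}{2r}+O(e^{-c/\eta^2})+o(1).$$
For $a>K/8$ the same quantity is $-c_0/2+o(1)$, and $S_D/r-c_0=\varphi''(0)>0$ by \eqref{ode}. So if $\eta$ is a small constant, $\nu$ has two groups of at least $ck^{n+1/2}$ eigenvalues, at distance at least $c/k$ from each other. Its squared distance to the scalars is therefore at least $ck^{n-3/2}$.

It remains to pass to the complete linear system. The space $H^0(\hat L,kA)$ is obtained by adding the summand $a=0$ to \eqref{decomp}. We make this summand orthogonal to $\hcal_k$, with squared norm $\beta(0)\|\sigma\|^2/w_0$, where $w_0>0$ is a parameter. The proof of Proposition \ref{reduce} applies to the weights $w_0,\dots,w_K$, with constants independent of $w_0$. The form $\mu_D$ now lives in the block $a=0$.

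Fix $k$, view the $P_a$ as functions of $\xi\in(0,K)$, and let $w_0\to0$. For fixed $\xi>1$, the parameter $u$ and the $P_a$ with $a\geq1$ tend to their former values, and $P_0\to0$. For fixed $\xi<1$ we have $u\to-\infty$, so $P_a/P_1\to0$ for $a\geq2$, and $(P_0,P_1)\to(1-\xi,\xi)$. By dominated convergence, the $m_a$ with $a\geq2$ are unchanged in the limit, while $m_0$ (formerly absent) and $m_1$ each gain $\frac12N^n(1+O(k^{-1}))$. So for small $w_0$ the blocks $a=0$ and $a=1$ of $\nu$ are both $1+O(k^{-1})$, and \eqref{sum} still holds. Hence
$$E\big(\hat L,D,\tfrac23\big)=O(k^{n/2-3/4})=o(k^{-1+(n+1)/2})$$
for the embedding given by $|kA|$, which completes the proof.
\end{proof}

\end{document}
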